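\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{blanktheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\sloppy

\begin{abstract}
We determine which spikes are algebraic in each characteristic. It follows that the orientable matroid $M_p$ of Morales, which is representable only in characteristic $p$, is also algebraic only in characteristic $p$. This answers a question of his. More generally, we find all of the algebraic characteristic sets of spikes, and show that each is attained by an orientable spike.
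\end{abstract}

\title{On the algebraic representability of spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We say that a matroid is \emph{algebraic in characteristic $q$} when it is algebraic over some field of characteristic $q$. The set of all such $q$ is its \emph{algebraic characteristic set}. For $q=0$, being algebraic is equivalent to being representable over some field of characteristic zero; see Oxley~\cite[Proposition~6.7.11]{O}. In positive characteristic the two notions come apart. For example, the non-Fano matroid is algebraic in characteristic two, where it has no linear representation. So an obstruction to linear representability need not obstruct algebraic representability.

Lindstr\"om~\cite{L} showed that one classical obstruction does survive.
\begin{theorem}\label{lindstrom}
For each prime $p$, the Lazarson matroid $L_p$ is algebraic only in characteristic $p$.
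\end{theorem}

The matroid $L_p$ is a spike. By doubling its legs, Morales~\cite{M} recently obtained an orientable spike $M_p$ that is representable in characteristic $p$ and in no other characteristic, thereby disproving conjectures of Brylawski and of Campbell. He asked whether $M_p$ is algebraic in some other positive characteristic~\cite[Question~5.3]{M}. We show that it is not.
\begin{theorem}\label{morales}
For each prime $p$, the algebraic characteristic set of $M_p$ is $\{p\}$.
\end{theorem}

We deduce this from a characterization of all algebraic spikes. A spike with $n$ legs is described by a family $\cD$ of subsets of $[n]=\{1,\ldots,n\}$ that records its dependent transversals; the details are in Section~\ref{CLOSED}. If $\cD$ is empty, then the spike is representable over every infinite field. Otherwise we may relabel so that $\emptyset\in\cD$.

Let $\one_S$ denote the incidence vector of a set $S$. A family of sets is \emph{closed over} a field $\bF$ when it contains every set whose incidence vector lies in the $\bF$-span of the incidence vectors of its members. If every member of $\cD_1$ is disjoint from every member of $\cD_2$, then the \emph{product} $\cD_1\times\cD_2$ is the family $\{S_1\cup S_2: S_1\in\cD_1,\ S_2\in\cD_2\}$.

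\begin{theorem}\label{main}
Let $q$ be a prime and let $N$ be a spike whose family $\cD$ contains $\emptyset$. Then $N$ is algebraic in characteristic $q$ if and only if $\cD$ is the product of a family that is closed over $\bF_q$ and a family that is closed over $\bQ$.
\end{theorem}

Thus the question of whether a spike is algebraic comes down to a finite amount of linear algebra. Both factors are needed, since there are algebraic spikes that are not representable over any field. The theorem also determines the possible characteristic sets.

\begin{theorem}\label{sets}
The algebraic characteristic sets of spikes are the set of all characteristics, the set $\{2\}$, and the finite (possibly empty) sets of odd primes. Each of these is the algebraic characteristic set of an orientable spike.
\end{theorem}

The algebraic characteristic sets of general matroids are much more varied; see Cartwright and Varghese~\cite{CV}. Our main tool is Hrushovski's group configuration theorem, which Evans and Hrushovski~\cite{EH} applied to planes in algebraic matroids. Their configurations come from $M(K_4)$-restrictions, and a spike of rank at least four has none. We instead find a configuration outside the matroid, by composing correspondences until the dimension of the resulting family stops growing. That device is standard in geometric stability theory. What makes it apply here is that two dependent transversals bound the dimension.

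\section{Closed Families}\label{CLOSED}

For $n\ge 3$, a \emph{spike} with \emph{tip} $t$ is a rank-$n$ matroid on $\{t,a_1,b_1,\ldots,a_n,b_n\}$ in which each set $\{t,a_j,b_j\}$ is a circuit and, for $1\le k<n$, the union of any $k$ of these sets has rank $k+1$. The pairs $\{a_j,b_j\}$ are the \emph{legs}. For $S\subseteq[n]$, the \emph{transversal} $T_S$ is $\{b_j:j\in S\}\cup\{a_j:j\notin S\}$. The \emph{family} of the spike is
$$\cD=\{S\subseteq [n]: T_S\mbox{ is dependent}\}.$$

A spike is determined by its family, and a collection of subsets of $[n]$ is the family of a spike exactly when no two of its members differ in a single element; see~\cite[Section~2.1]{O}. Any $n-1$ elements of a transversal form a basis together with $t$. Hence a transversal is a basis if it spans $t$, and is a circuit-hyperplane otherwise.

For weights $(\alpha_j)$ and a set $S$, we write $\alpha(S)=\sum_{j\in S}\alpha_j$.
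\begin{lemma}\label{weights}
Let $\cD$ be a family of subsets of a finite set $I$, and let $\bF$ be an infinite field with prime field $\bF_0$. Then $\cD$ is closed over $\bF_0$ if and only if there is $\alpha\in\bF^I$ such that $\cD=\{S\subseteq I:\alpha(S)=0\}$.
\end{lemma}
\begin{proof}
Any family of the given form is closed. Conversely, suppose that $\cD$ is closed over $\bF_0$, and hence over $\bF$. Let $W$ be the space of all $\alpha\in \bF^I$ with $\alpha(S)=0$ for each $S\in\cD$. For each $S\notin\cD$, the equation $\alpha(S)=0$ defines a proper subspace of $W$. Since $\bF$ is infinite, these finitely many subspaces do not cover $W$.
\end{proof}

A spike with $\emptyset\in\cD$ is representable over a field $\bF$ exactly when $\cD$ is the family of zero-sum sets of some $n$ non-zero elements of $\bF$; see~\cite[Lemmas~2.9 and~2.10]{M}. So it is representable in a given characteristic exactly when $\cD$ is closed over the corresponding prime field. In particular, it is algebraic in characteristic zero exactly when $\cD$ is closed over $\bQ$.

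Here are two examples.

\subsection*{Lazarson matroids}
The spike $L_p$ has $p+1$ legs, and its family consists of $\emptyset$ and the $p$-element subsets of $[p+1]$. This family is closed over $\bF_p$.

\subsection*{Doubles}
The \emph{double} of a set $S\subseteq[n]$ is $\{2j-1,2j:j\in S\}$, and we write $2\cD$ for the family of doubles of the members of $\cD$. The \emph{double} of a spike with family $\cD$ is the spike with $2n$ legs and family $2\cD$. Morales's matroid $M_p$ is the double of $L_p$; see~\cite[Section~3]{M}. Note that $\cD$ is closed over a field if and only if $2\cD$ is.

\section{Preliminaries}

Our matroid terminology follows Oxley~\cite{O}.

\subsection*{Algebraic representations}
We work in an algebraically closed field $\Omega$ of prime characteristic $q$, which we take to be much larger than all of the sets and subfields under discussion. A matroid that is algebraic in characteristic $q$ is algebraic over some algebraically closed subfield $K$ of $\Omega$.

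For $A,B\subseteq\Omega$, let $\cl(A)$ be the algebraic closure of $K(A)$ in $\Omega$, and let $\dim(A/B)$ be the transcendence degree of $K(A,B)$ over $K(B)$. We write $\dim(A)$ when $B$ is empty. We say that $A$ and $B$ are \emph{independent over $C$} when $K(A,C)$ and $K(B,C)$ are algebraically independent over $K(C)$. They are \emph{interalgebraic over $C$} when $\cl(A,C)=\cl(B,C)$. We omit $C$ when it is empty. The same language applies to points of varieties defined over $K$, through their coordinates.

A \emph{conjugate} of a tuple is its image under an automorphism of $\Omega$ that fixes $K$ pointwise. We will use the following standard fact: given $A$, $B$, and $C$, some automorphism of $\Omega$ fixes $\cl(C)$ pointwise and takes $A$ to a set that is independent from $B$ over $C$.

To \emph{enlarge $K$} means to replace it with an algebraically closed extension that is independent from the elements of our matroid. This does not change the matroid.

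\subsection*{Canonical bases}
Let $L\supseteq K$ be algebraically closed, and let $x,y\in\Omega$ satisfy $\dim(x,y/L)=1$. Then $(x,y)$ is a zero of an irreducible polynomial over $L$, which is unique up to scaling. Scale it so that some coefficient is $1$, and let $\Cb(x,y/L)$ be the closure of the set of its coefficients. Thus $(x,y)$ has dimension one over $\Cb(x,y/L)$.

\begin{lemma}\label{base}
Let $K\subseteq L'\subseteq L$ be algebraically closed fields. If $\dim(x,y/L')=\dim(x,y/L)=1$, then $\Cb(x,y/L)=\Cb(x,y/L')\subseteq L'$.
\end{lemma}
\begin{proof}
An irreducible polynomial over the algebraically closed field $L'$ remains irreducible over $L$.
\end{proof}

\subsection*{The group configuration}
We need the following case of Hrushovski's theorem; see Pillay~\cite[Theorem~5.4.5]{P}. The theorem gives a definable group action, and in an algebraically closed field such an action may be taken to be algebraic; see Poizat~\cite[Chapter~4]{Po}.

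\begin{theorem}\label{configuration}
Let $B_1,B_2,B_3$ be algebraically closed extensions of $K$, let $B=\cl(B_1,B_2,B_3)$, let $x,y,z\in\Omega$, and let $d\ge 1$. Suppose that
\begin{itemize}
\item[(i)] $\dim(B_i)=d$ and $\dim(B_i,B_j)=\dim(B)=2d$ for all distinct $i,j$,
\item[(ii)] $x$, $y$, and $z$ are transcendental over $B$ and interalgebraic over $B$, and
\item[(iii)] $B_1=\Cb(x,y/B)$, $B_2=\Cb(y,z/B)$, and $B_3=\Cb(x,z/B)$.
\end{itemize}
Then there is an algebraically closed field $K_1\supseteq K$, independent from $(B,x,y,z)$, with the following property. There are a connected algebraic group $G$ and a transitive action of $G$ on a curve $X$, all defined over $K_1$, and points $g\in G(\Omega)$ and $y'\in X(\Omega)$, such that $g$, $y'$, and $gy'$ are interalgebraic over $K_1$ with $B_2$, $y$, and $z$ respectively.
\end{theorem}

The theorem is usually stated with the hypothesis that all triples, other than $(B_1,B_2,B_3)$, $(B_1,x,y)$, $(B_2,y,z)$, and $(B_3,x,z)$, are independent. This follows from (i)--(iii). For instance, if $z\in\cl(B_1,x)$, then Lemma~\ref{base} gives $B_3\subseteq B_1$, contrary to (i).

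By applying an automorphism that fixes $\cl(B,x,y,z)$, we may take $K_1$ to be independent from any further given elements. Also, the curve $X$ is smooth and irreducible, so $g$ induces an automorphism of its smooth projective model. This automorphism is defined over $\cl(K_1,B_2)$.

\subsection*{Subgroups of semiabelian varieties}
\begin{lemma}\label{connected}
Let $A$ be a product of elliptic curves over $K$ and copies of the multiplicative group. Let $f$ be a rational map, defined over $K$, from a smooth irreducible curve $C$ to $A$. Suppose that $f(c_0)$ is the identity for some $c_0\in C(K)$, and let $P\in A(\Omega)$ be the value of $f$ at a generic point of $C$. If a closed subgroup of $A(\Omega)$ contains $P^k$ for some $k\ge 1$, then it contains $P$.
\end{lemma}
\begin{proof}
Let $R$ be the Zariski closure of the group generated by $P$, and let $R^0$ be its identity component. Then $R^0$ is a semiabelian variety, so it is divisible and its torsion points are dense in it. By divisibility, each coset of $R^0$ in $R$ contains a torsion point. Hence the torsion points are dense in $R$. They are all $K$-rational, so $R$ is defined over $K$.

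As $R$ contains $P$, it therefore contains the whole image of $f$. That image is irreducible and contains the identity, so $P\in R^0$ and $R$ is connected. The closure of the group generated by $P^k$ has finite index in $R$, and so it equals $R$.
\end{proof}

\section{The Characterization}

Throughout this section,
\begin{itemize}
\item $q$ is a prime,
\item $N$ is a spike with tip $t$ and legs $\{a_1,b_1\},\ldots,\{a_n,b_n\}$, and
\item $\cD$ is the family of $N$, and $\emptyset\in\cD$.
\end{itemize}

We begin with the easier direction of Theorem~\ref{main}. Representations in the additive group and in the multiplicative group are both well known; see Bollen, Cartwright, and Draisma~\cite{BCD}. We use one on each factor and join them with a single equation.

\begin{lemma}\label{construction}
If $\cD=\cD_1\times\cD_2$, where $\cD_1$ is closed over $\bF_q$ and $\cD_2$ is closed over $\bQ$, then $N$ is algebraic in characteristic $q$.
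\end{lemma}
\begin{proof}
Let $U$ be the union of the members of $\cD_1$, and let $V=[n]-U$. By Lemma~\ref{weights}, there are $\alpha_j\in K$ for $j\in U$, and even integers $\alpha_j$ for $j\in V$, such that
$$S\in\cD\quad\mbox{if and only if}\quad \alpha(S\cap U)=0\mbox{ and }\alpha(S\cap V)=0.$$
Since $\emptyset\in\cD$, no singleton is in $\cD$, so each $\alpha_j$ is non-zero. Choose $a_1,\ldots,a_{n-1},t$ algebraically independent over $K$, and choose $a_n\neq 0$ so that
$$1+\sum_{j\in U}\alpha_ja_j=\prod_{j\in V}a_j^{\alpha_j}.$$
This equation makes each $a_j$ algebraic over the others, so any $n-1$ of them are independent. Let $b_j=a_j+t$ for $j\in U$, and let $b_j=ta_j$ for $j\in V$. These elements represent a spike with tip $t$, and it remains to find its family.

Let $e_j$ be the element of $T_S$ in leg $j$. Then
$$1+\sum_{j\in U}\alpha_je_j-\alpha(S\cap U)\,t=t^{-\alpha(S\cap V)}\prod_{j\in V}e_j^{\alpha_j}.$$
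If $S\in\cD$, then $t$ drops out, and $T_S$ is dependent. Otherwise this is a non-trivial equation for $t$ over $K(T_S)$; here we use that the even integer $-\alpha(S\cap V)$ is not $1$. So $T_S$ spans $t$ and is a basis.
\end{proof}

For the converse, suppose that $N$ is represented algebraically over $K$, and identify its elements with their images in $\Omega$. We call leg $j$ \emph{homogeneous} if there are a smooth irreducible projective curve $X_j$ over $K$, a point $x_j\in X_j(\Omega)$, and an automorphism $\gamma_j$ of $X_j$ defined over $\cl(t)$, such that $x_j$ is interalgebraic with $a_j$ and $\gamma_j(x_j)$ is interalgebraic with $b_j$. This property is symmetric in $a_j$ and $b_j$, and it is preserved when we enlarge $K$.

The next lemma is the heart of the proof.

\begin{lemma}\label{homogeneous}
If two dependent transversals differ on leg $j$ and agree on some other leg, then we can enlarge $K$ so that leg $j$ is homogeneous.
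\end{lemma}
\begin{proof}
Write the two transversals as $n$-tuples $u$ and $v$. We may assume that $j=1$, that $u_1=a_1$ and $v_1=b_1$, and that $u_n=v_n$.

A \emph{link} is a conjugate of $(t,u,v)$ or of $(t,v,u)$. Each link $(t',u',v')$ has the following properties. The tuples $u'$ and $v'$ have dimension $n-1$, and each entry of either tuple is algebraic over the other entries of that tuple. For each $i$, the entries $u'_i$ and $v'_i$ are interalgebraic over $t'$. Finally, $u'_n=v'_n$.

A \emph{chain} is a sequence $(s^0,t_1,s^1,\ldots,t_m,s^m)$, with $m\ge 1$, such that each $(t_i,s^{i-1},s^i)$ is a link and
$$\dim(s^0,t_1,\ldots,t_m)=n-1+m.$$
We call $t_1,\ldots,t_m$ its \emph{parameters}, and we let $L=\cl(t_1,\ldots,t_m)$. The tuples $s^i$ are interalgebraic over $L$, so each of them is independent from $L$. It follows that segments and reversals of chains are chains. Moreover, if a second chain starts at a conjugate of $s^m$, then we can append a conjugate of it, with the new parameters independent from any given elements.

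Let $x=s^0_1$ and $z=s^m_1$. These elements are transcendental over $L$ and interalgebraic over $L$. The \emph{base} of the chain is $\Cb(x,z/L)$, and its \emph{width} is the dimension of its base. A single link has width one, since $a_1$ and $b_1$ are independent.

First we show that every chain has width at most $2n-4$. Let
$$r=(s^0_2,\ldots,s^0_{n-1})\quad\mbox{and}\quad r'=(s^m_2,\ldots,s^m_{n-1}).$$
We have $s^m_n=s^0_n\in\cl(x,r)$ and $z\in\cl(r',s^m_n)$, so $z\in\cl(x,r,r')$. The field $L^+=\cl(L,r)$ contains $r'$. The element $x$ is transcendental over $L^+$, because $(x,r)$ has dimension $n-1$ over $L$. So $(x,z)$ has dimension one over each of $L$, $L^+$, and $\cl(r,r')$. By Lemma~\ref{base},
$$\Cb(x,z/L)=\Cb(x,z/L^+)\subseteq\cl(r,r'),$$
which gives the bound.

Next, suppose that the chain is cut into two segments at a tuple whose first entry is $y$. Let $B_1$ and $B_2$ be the bases of the two segments, and let $B_3$ be the base of the whole chain. By Lemma~\ref{base},
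$$B_1=\Cb(x,y/L),\qquad B_2=\Cb(y,z/L),\qquad B_3=\Cb(x,z/L).$$
The elements $x$, $y$, and $z$ are interalgebraic over any two of these fields. So, again by Lemma~\ref{base}, each of the fields lies in the closure of the other two. The fields $B_1$ and $B_2$ are independent, as the segments have disjoint sets of parameters. Therefore
\begin{equation}\label{dimensions}
\dim(B_1,B_3)=\dim(B_2,B_3)=\dim(B_1,B_2,B_3)=\dim(B_1)+\dim(B_2).
\end{equation}
In particular, $\dim(B_3)$ is at least $\dim(B_1)$ and at least $\dim(B_2)$. Thus a chain is at least as wide as each of its segments.

Let $W$ be a chain of maximum width, $d$ say. After adding a link at either end if necessary, we may assume that $W$ starts and ends at conjugates of $u$. We now build a chain from two segments that meet at $u$. The second segment starts with the link $(t,u,v)$, continues with a conjugate of $(t,v,u)$, and finishes with a conjugate of $W$. Let $w$ be the tuple of its parameters other than $t$; we choose $w$ to be independent from $(u,t)$. The first segment is a conjugate of $W$ that ends at $u$, with parameters independent from $(u,t,w)$.

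Both segments and the whole chain have width $d$. Define $x,y,z,B_1,B_2,B_3$ as above, so that $y=a_1$. By~(\ref{dimensions}) and Lemma~\ref{base}, the hypotheses of Theorem~\ref{configuration} hold. We obtain a field $K_1$, which we may take to be independent from $(u,t,w)$, a smooth projective curve $X$ over $K_1$, a point $y'$ of $X$, and an automorphism $\gamma$ of $X$. Over $K_1$, the points $y'$ and $\gamma(y')$ are interalgebraic with $a_1$ and $z$ respectively, and $\gamma$ is defined over $\cl(K_1,B_2)$.

Let $K'=\cl(K_1,w)$. This field is independent from $(u,t)$, and hence from $E(N)$. Since $B_2\subseteq\cl(t,w)$, the automorphism $\gamma$ is defined over $\cl(K',t)$. Finally, $z$ and $b_1$ are interalgebraic over $w$. So leg $1$ is homogeneous once we replace $K$ with $K'$.
\end{proof}

When the legs are homogeneous, the dependent transversals can be read off from the stabilizer of one hypersurface. Let $J$ be the union of the members of $\cD$. For $I\subseteq J$, we identify $\bZ^I$ with the set of vectors in $\bZ^J$ that are supported on $I$.

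\begin{lemma}\label{lattice}
If leg $j$ is homogeneous for each $j\in J$, then there are a subgroup $\Lambda$ of $\bZ^J$ and a set $U\subseteq J$ such that
\begin{itemize}
\item[(i)] a set $S\subseteq J$ is in $\cD$ if and only if $\one_S\in\Lambda$,
\item[(ii)] $q\bZ^U\subseteq\Lambda$, and
\item[(iii)] if $c\in\bZ^{J-U}$ and $kc\in\Lambda$ for some $k\ge1$, then $c\in\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\in J$, take $X_j$, $x_j$, and $\gamma_j$ as in the definition of a homogeneous leg. For $j\notin J$, let $X_j$ be the projective line and let $x_j=a_j$.

The automorphisms $\gamma_j$ are all defined over some finite extension of $K(t)$, which is the function field of a smooth irreducible curve $C$. So each $\gamma_j$ is the value, at a generic point of $C$, of a rational map from $C$ to $\Aut(X_j)$. Choose a point $c_0\in C(K)$ at which all of these maps are defined, and replace $\gamma_j$ with $\gamma_j(c_0)^{-1}\gamma_j$. This replaces $\gamma_j(x_j)$ with an interalgebraic point, and now $\gamma_j(c_0)=1$. Hence $\gamma_j$ lies in the identity component $G_j$ of $\Aut(X_j)$. Since $b_j\notin\cl(a_j)$, the group $G_j$ is non-trivial. So either $X_j$ has genus zero and $G_j=\PGL_2$, or $X_j$ has genus one and $G_j$ is its group of translations.

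Let $G=\prod_{j\in J}G_j$, which acts on $X_1\times\cdots\times X_n$. Let $Z$ be the locus over $K$ of $x=(x_1,\ldots,x_n)$. As $T_\emptyset$ is a circuit that does not span $t$, the variety $Z$ is irreducible of dimension $n-1$, and $x$ is a generic point of $Z$ over $\cl(t)$. Let $H$ be the stabilizer of $Z$ in $G(\Omega)$; this is a closed subgroup. For $c\in\bZ^J$, let $\gamma^c=(\gamma_j^{c_j}:j\in J)$. The map $c\mapsto\gamma^c$ is a homomorphism, so
$$\Lambda=\{c\in\bZ^J:\gamma^c\in H\}$$
is a subgroup of $\bZ^J$.

To prove (i), let $S\subseteq J$ and let $g=\gamma^{\one_S}$. The point $gx$ is interalgebraic with $T_S$, and its locus over $\cl(t)$ is $gZ$. If $g\in H$, then $gx\in Z$, so $T_S$ is dependent. Conversely, suppose that $T_S$ is dependent. Then the locus $Z'$ of $gx$ over $K$ is irreducible of dimension $n-1$ and contains $gZ$, so $gZ=Z'$. The set $\{h\in G: hZ\subseteq Z'\}$ is closed, is defined over $K$, and contains $g$. It therefore contains the specialization of $g$ at $c_0$, which is the identity. Thus $Z=Z'$ and $g\in H$.

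Let $U$ be the set of $j\in J$ for which $G_j=\PGL_2$ and the two eigenvalues of $\gamma_j$ are equal. For these $j$, the element $\gamma_j$ is unipotent, so $\gamma_j^q=1$. This proves (ii).

Now consider $j\in J-U$. If $G_j$ is an elliptic curve, let $A_j=G_j$. If $G_j=\PGL_2$, let $A_j$ be the torus that fixes the two fixed points of $\gamma_j$. In that case there is an isomorphism over $\Omega$ from $A_j$ to the multiplicative group that takes $\gamma_j$ to a ratio $\lambda_j$ of its eigenvalues. After replacing $C$ with a finite cover, and $c_0$ with a point above it, we may assume that each $\lambda_j$ is a rational function on $C$. We have
$$\lambda_j^2-(\tau_j-2)\lambda_j+1=0,\quad\mbox{where}\quad\tau_j=\operatorname{tr}(\gamma_j)^2/\det(\gamma_j).$$
The function $\tau_j$ is regular at $c_0$, where it takes the value $4$. So $\lambda_j$ is regular at $c_0$, where it takes the value $1$.

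These isomorphisms identify $\prod_{j\in J-U}A_j$ with $A(\Omega)$, for a group $A$ as in Lemma~\ref{connected}. For $c\in\bZ^{J-U}$, they identify $\gamma^c$ with the generic value of a rational map from $C$ to $A$ that is defined over $K$ and takes $c_0$ to the identity. The intersection of $H$ with $\prod_{j\in J-U}A_j$ is a closed subgroup, so (iii) follows from Lemma~\ref{connected}.
\end{proof}

These lemmas combine to give the characterization, whose statement we recall.
\begin{blanktheorem}[Theorem~\ref{main}]
Let $q$ be a prime and let $N$ be a spike whose family $\cD$ contains $\emptyset$. Then $N$ is algebraic in characteristic $q$ if and only if $\cD$ is the product of a family that is closed over $\bF_q$ and a family that is closed over $\bQ$.
\end{blanktheorem}
\begin{proof}
Lemma~\ref{construction} gives one direction, so suppose that $N$ is algebraic in characteristic $q$. If $|\cD|\le 2$, then $\cD$ is closed over $\bQ$ and $\cD=\{\emptyset\}\times\cD$. We may therefore assume that $|\cD|\ge 3$.

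Let $j\in J$. If some $S\in\cD$ other than $[n]$ contains $j$, then $T_\emptyset$ and $T_S$ differ on leg $j$ and agree on another leg. Otherwise $[n]\in\cD$, and the same holds for $T_{[n]}$ and $T_S$, where $S$ is any member of $\cD$ other than $\emptyset$ and $[n]$. So, by applying Lemma~\ref{homogeneous} to each $j\in J$ in turn, we may assume that all of these legs are homogeneous.

Take $\Lambda$ and $U$ as in Lemma~\ref{lattice}. Let $\cD_1$ consist of the members of $\cD$ that are contained in $U$, and let $\cD_2$ consist of those that are disjoint from $U$. Since $\Lambda$ is a group, (i) gives $\cD_1\times\cD_2\subseteq\cD$. Conversely, let $S\in\cD$. Then $q\one_{S-U}=q\one_S-q\one_{S\cap U}$ is in $\Lambda$, by (i) and (ii). So $\one_{S-U}\in\Lambda$ by (iii), and hence $\one_{S\cap U}\in\Lambda$. Thus $\cD=\cD_1\times\cD_2$.

Finally, $\cD_1$ is closed over $\bF_q$ by (i) and (ii), and $\cD_2$ is closed over $\bQ$ by (i) and (iii).
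\end{proof}

\section{Further uses of the characterization}

Theorem~\ref{main} implies that the usual integer identities, which obstruct linear representations of spikes, also obstruct algebraic ones.

\begin{lemma}\label{identity}
Let $N$ be a spike whose family $\cD$ contains $\emptyset$, let $S\notin\cD$, and let $m\ge 1$. If $m\one_S$ is an integer combination of the incidence vectors of members of $\cD$, then every characteristic in which $N$ is algebraic is a prime divisor of $m$.
\end{lemma}
\begin{proof}
The family $\cD$ is not closed over $\bQ$, so $N$ is not algebraic in characteristic zero. Suppose that $N$ is algebraic in characteristic $q$, where $q$ is a prime that does not divide $m$. Write $\cD=\cD_1\times\cD_2$ as in Theorem~\ref{main}, and let $U$ be the union of the members of $\cD_1$. Restricting the given identity to $U$ and dividing by $m$ in $\bF_q$ shows that $S\cap U\in\cD_1$. Restricting it to the complement of $U$ and dividing by $m$ in $\bQ$ shows that $S-U\in\cD_2$. So $S\in\cD$, a contradiction.
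\end{proof}

\begin{proof}[Proof of Theorem~\ref{morales}]
The matroid $M_p$ is representable, and hence algebraic, in characteristic $p$. The incidence vectors of the $p+1$ non-empty members of its family sum to $p\one_{[2p+2]}$, and $[2p+2]$ is not a member. By Lemma~\ref{identity}, it is algebraic in no other characteristic.
\end{proof}

The same argument recovers Theorem~\ref{lindstrom}. In fact, doubling never changes the algebraic characteristic set. The orientability argument in the next lemma is that of Morales~\cite[Lemma~2.12]{M}.

\begin{lemma}\label{double}
Let $N$ be a spike whose family $\cD$ contains $\emptyset$. Then the double of $N$ is orientable and has the same algebraic characteristic set as $N$.
\end{lemma}
\begin{proof}
Consider the real spike with $2n$ legs and weights $1,-1,\ldots,1,-1$. Its family contains $2\cD$, so the double of $N$ is obtained from it by relaxing circuit-hyperplanes. Relaxation preserves orientability, by a theorem of Edmonds and Mandel; see~\cite[Theorem~2.4]{M}.

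If $\cD=\cD_1\times\cD_2$, then $2\cD=2\cD_1\times2\cD_2$. Conversely, suppose that $2\cD=\cE_1\times\cE_2$, where $\cE_1$ and $\cE_2$ are each closed over some field. Both of them contain $\emptyset$, so both are contained in $2\cD$. Hence $\cE_i=2\cD_i$ for families $\cD_1$ and $\cD_2$ with $\cD=\cD_1\times\cD_2$. Since a family is closed over a field exactly when its double is, the result follows from Theorem~\ref{main} in positive characteristic, and from Section~\ref{CLOSED} in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Let $N$ be a spike with family $\cD$. If $\cD$ is empty, then $N$ is algebraic in every characteristic, so assume that $\emptyset\in\cD$. If $\cD$ is closed over $\bQ$, then again $N$ is algebraic in every characteristic. Otherwise, by Lemma~\ref{identity}, its algebraic characteristic set is a finite set of primes.

Suppose that $N$ is algebraic both in characteristic two and in some odd characteristic. Write $\cD=\cD_1\times\cD_2$, with $\cD_1$ closed over $\bF_2$ and $\cD_2$ closed over $\bQ$. For $S,S'\in\cD_1$ we have $S\triangle S'\in\cD_1$ and
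$$2\cdot\one_{S\cap S'}=\one_S+\one_{S'}-\one_{S\triangle S'}.$$
By Lemma~\ref{identity}, the set $S\cap S'$ is in $\cD$, and hence in $\cD_1$. So $\cD_1$ is closed under symmetric differences and intersections, and therefore consists of all unions of some pairwise disjoint sets. Such a family is closed over $\bQ$, and then so is $\cD$. Thus only the listed sets occur.

By Lemma~\ref{double}, it remains to realize each listed set by a spike whose family contains $\emptyset$. The family $\{\emptyset\}$ gives all characteristics, and $L_2$ gives $\{2\}$. The spike with four legs and family $\{\emptyset,\{1,2\},[4]\}$ gives the empty set, by Lemma~\ref{identity} with $S=\{3,4\}$ and $m=1$.

Now let $P$ be a non-empty finite set of odd primes, and let $m$ be their product. Index the legs by the $m$-element subsets of $[m+2]$. For $i\in[m+2]$, let $S_i$ be the set of legs whose index contains $i$, and let $\cD=\{\emptyset,S_1,\ldots,S_{m+2}\}$. Any two members of $\cD$ differ in at least two legs, so $\cD$ is the family of a spike. The vectors $\one_{S_i}$ sum to $m$ times the all-ones vector, and the set of all legs is not in $\cD$. By Lemma~\ref{identity}, the algebraic characteristic set is contained in $P$.

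To finish, we show that $\cD$ is closed over $\bF_p$ for each $p\in P$. Suppose that $\sum_i\mu_i\one_{S_i}$ is an incidence vector over $\bF_p$; that is, $\mu(I)\in\{0,1\}$ for each $m$-element set $I\subseteq[m+2]$. Exchanging one element of $I$ shows that every difference $\mu_i-\mu_j$ is in $\{0,1,-1\}$. Moreover, there are no distinct $i,j,i',j'$ with $\mu_i-\mu_j=\mu_{i'}-\mu_{j'}=e\neq0$. Indeed, starting from $I=[m+2]-\{i,i'\}$, two exchanges would give the three values $\mu(I)$, $\mu(I)+e$, and $\mu(I)+2e$, and these are distinct since $p$ is odd.

The $m+2\ge5$ coefficients take at most three values, so $\mu_j=\mu_{j'}$ for some distinct $j$ and $j'$. Suppose that two coefficients $\mu_i$ and $\mu_{i'}$ both differ from this common value. Then either $\mu_i-\mu_j=\mu_{i'}-\mu_{j'}$ or $\mu_i-\mu_j=\mu_{j'}-\mu_{i'}$, and we have just excluded both. So $\mu$ is constant apart from at most one coordinate $i$. Since $p$ divides $m$, our vector is a multiple of $\one_{S_i}$, and hence is zero or $\one_{S_i}$.
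\end{proof}

We next give an example in which both factors in Theorem~\ref{main} are needed. Consider the spike with six legs and family
$$\{\emptyset,\{1,2\},\{1,3\},\{2,3\}\}\times\{\emptyset,\{4,5\},\{5,6\}\}.$$
The first factor is closed over $\bF_2$ and over no other prime field. The second is closed over $\bQ$ but not over $\bF_2$. So this spike is algebraic in characteristic two, although it is not representable over any field.

The characterization also applies to spikes without a tip, because an algebraic representation allows us to recover the missing element.

\begin{lemma}
If $N$ is a spike of rank at least four with tip $t$, then $N$ and $N\del t$ have the same algebraic characteristic set.
\end{lemma}
\begin{proof}
Suppose that $N\del t$ is algebraic over a field. Any two legs span a flat of rank three, and any three span a flat of rank four. By the lemma of Ingleton and Main~\cite{IM}, the algebraic closures of any three legs share a transcendental element. The closures of the first two legs meet in a field of transcendence degree at most one, so a single transcendental $t'$ lies in the closures of all of the legs. It is not interalgebraic with an element of a leg, since no leg spans an element of another. Adding $t'$ therefore gives a spike with the same dependent transversals as $N$, and this spike is isomorphic to $N$. The other direction is immediate.
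\end{proof}

Swirls are the multiplicative counterparts of spikes. Our proof relies on the automorphisms $\gamma_j$ acting on different coordinates, so that they commute. In a swirl the corresponding maps are composed around a cycle, and the argument does not carry over.

\begin{question}
Which swirls are algebraic in a given positive characteristic?
\end{question}

\end{document}
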